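# The Chebyshev formula for reflected Brownian motion in the quadrant: a short proof by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franceschi and Raschel expressed the Laplace transform of the stationary distribution of orthogonally reflected Brownian motion in the quadrant through a generalized Chebyshev polynomial. We give a short, self-contained proof for every non-singular covariance matrix and every negative drift. One trigonometric identity shows that the two boundary transforms, used only on the left half-plane, together define a function on a strip minus one point. This function is real on the edges of the strip, and the maximum principle identifies it.

## 1. The theorem

Let $W$ be a planar Brownian motion with positive definite covariance matrix $\Sigma=(\sigma_{ij})$, and let $\mu=(\mu_1,\mu_2)$ with $\mu_1,\mu_2<0$. Orthogonally reflected Brownian motion is the process
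$$
Z(t)=Z(0)+W(t)+\mu t+L(t)\in[0,\infty)^2,
$$
where each $L_j$ is continuous and nondecreasing, starts at $0$, and increases only when $Z_j=0$. The condition on $\mu$ is exactly the condition for a stationary distribution to exist [7]. Throughout, $Z$ is stationary.

For arguments with nonpositive real parts, the Laplace transforms of the stationary distribution and of the two boundary measures are
$$
\varphi(\theta)=\mathbb E\,e^{\theta\cdot Z(0)},\qquad
\varphi_1(p)=\mathbb E\int_0^1e^{pZ_2(t)}\,dL_1(t),\qquad
\varphi_2(p)=\mathbb E\int_0^1e^{pZ_1(t)}\,dL_2(t).
$$
The dot denotes the bilinear product on $\mathbb C^2$. Put
$$
\beta=\arccos\Big(-\frac{\sigma_{12}}{\sqrt{\sigma_{11}\sigma_{22}}}\Big)\in(0,\pi),\qquad a=\frac\pi\beta,
$$
$$
\theta_2^\pm=\frac{\mu_1\sigma_{12}-\mu_2\sigma_{11}\pm\sqrt{(\mu_1\sigma_{12}-\mu_2\sigma_{11})^2+\mu_1^2\det\Sigma}}{\det\Sigma},
$$
so that $\theta_2^-<0<\theta_2^+$. The generalized Chebyshev polynomial $T_a=\cos(a\arccos(\cdot))$ is the holomorphic function on $\mathbb C\setminus(-\infty,-1]$ such that $T_a(\cos z)=\cos az$ for $|\operatorname{Re}z|<\pi$. Hence
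$$
w(p)=T_a\Big(-\frac{2p-(\theta_2^++\theta_2^-)}{\theta_2^+-\theta_2^-}\Big)
$$
is holomorphic on $\mathbb C\setminus[\theta_2^+,\infty)$.

**Theorem** (Franceschi–Raschel [1, Theorem 1]). *For $\operatorname{Re}p\le0$,*
$$
\varphi_1(p)=\frac{-\mu_1\,w'(0)}{w(p)-w(0)}\;p, \tag{1}
$$
*where the value at $p=0$ is the limit $-\mu_1$. In particular, $\varphi_1$ continues meromorphically to the cut plane $\mathbb C\setminus[\theta_2^+,\infty)$.*

Exchanging the indices gives $\varphi_2$, and equation (2) below then gives $\varphi$. The endpoint of the cut is discussed in Remark 1.

## 2. Previous proofs, and what is new

I know of three proofs of the theorem. Like the present one, they all start from the functional equation (2).

* The original proof [1] continues $\varphi_1$ to a domain bounded by a branch of a hyperbola, a curve that goes back to Baccelli and Fayolle [5]. It derives a boundary value problem with shift on that curve. It solves the problem with a conformal gluing function and a uniqueness lemma quoted from Litvinchuk [10].
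* Franceschi and Raschel [2] solve a Carleman boundary value problem for general reflection directions. They recover (1) by simplifying the resulting integral formula.
* Bousquet-Mélou, Elvey Price, Franceschi, Hardouin and Raschel [3] develop a general theory of invariants and decoupling functions for this boundary value problem. Their formulas specialize to (1).

The 2026 survey [4] presents these same two methods for the non-degenerate case: Carleman problems and Tutte's invariants. The papers [2] and [3] prove much more than (1). For (1) itself, [1] is the most direct of the three.

**What is new is the proof.** It rests on two observations.

1. On a suitable strip parametrizing part of the zero set of the kernel, at every point but one, at least one of the two boundary transforms has its argument in the open left half-plane. This follows from the one-line identity (6), with no case distinction on the parameters.
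2. The function so obtained is real on both edges of the strip, because the Laplace transform of a real measure is real on the negative axis. So no boundary condition with shift is needed, and the maximum principle on a rectangle gives uniqueness.

The table shows what this removes. The numbering is that of the arXiv version of [1].

| Ingredient of [1] | Here |
|---|---|
| Two-valued algebraic functions $\Theta_j^\pm$ (§2.2) and the hyperbola (Lemma 3) | Not used |
| Continuation of $\varphi_1$ (Lemma 2), and the fact that it reaches the whole domain bounded by the hyperbola (stated without proof in §2.3) | Identity (6) |
| Boundary condition with shift (Proposition 4) | $\varphi_j$ is real on the negative axis |
| Invariant lemma, quoted from [10] (Lemma 5) | Maximum principle |
| Conformal gluing properties of $w$ (Lemma 6, §5.2) | Solving $\cos az=\cos a\alpha$ |

The remaining ideas are not new. Equation (2) is standard [8, Lemma 4.1], and I include its proof for completeness. The parametrization (5) is a trigonometric form of the uniformization in [1, §5.1] and [6]. The angle $\alpha$ below is, up to the symmetry $\alpha\mapsto\beta-\alpha$, the drift angle of [3]. Viewing both unknown functions on the kernel curve is Malyshev's idea (see [9]), carried out for this process in [6]. Subtracting an explicit function with the same pole is also the last step of [1].

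Beyond elementary analysis, the proof uses only Itô's formula, Riemann's removable singularity theorem, the maximum principle and the identity theorem.

## 3. Proof of the theorem

### Step 1. The functional equation

Define the kernel $\gamma(\theta)=\frac12\theta\cdot\Sigma\theta+\mu\cdot\theta$. Let $\operatorname{Re}\theta_1,\operatorname{Re}\theta_2\le0$ and $Y_t=e^{\theta\cdot Z(t)}$, so that $|Y_t|\le1$. By Itô's formula,
$$
Y_1-Y_0=\int_0^1Y\,\theta\cdot dW+\gamma(\theta)\int_0^1Y\,dt+\theta_1\int_0^1Y\,dL_1+\theta_2\int_0^1Y\,dL_2 .
$$
The stochastic integral is integrable and has mean zero. For $\theta=(-1,0)$ the last two terms reduce to $-L_1(1)$, so $L_1(1)$ is integrable. Likewise $L_2(1)$ is integrable. Hence $\varphi_1$ and $\varphi_2$ are bounded and continuous on the closed left half-plane, holomorphic in its interior, and real on the negative axis.

Taking expectations and using stationarity gives
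$$
-\gamma(\theta)\varphi(\theta)=\theta_1\varphi_1(\theta_2)+\theta_2\varphi_2(\theta_1). \tag{2}
$$
Set $\theta_2=0$, divide by $\theta_1$, and let $\theta_1\uparrow0$. This and the symmetric argument give
$$
\varphi_1(0)=-\mu_1,\qquad \varphi_2(0)=-\mu_2 .
$$

### Step 2. A strip in the kernel curve

Write $s_j=\sqrt{\sigma_{jj}}$, so that $\sigma_{12}=-s_1s_2\cos\beta$ and $\sqrt{\det\Sigma}=s_1s_2\sin\beta$. For $z\in\mathbb C$ put
$$
c(z)=\Big(\frac{\cos(\beta-z)}{s_1},\ \frac{\cos z}{s_2}\Big),\qquad
n(z)=\big(s_1\sin z,\ s_2\sin(\beta-z)\big).
$$
The addition formulas give, for all $u,z\in\mathbb C$,
$$
\Sigma c(z)=\sin\beta\;n(z),\qquad n(u)\cdot c(z)=\sin\beta\,\cos(z-u). \tag{3}
$$
For $0\le x\le\beta$, the vector $n(x)$ is nonzero and has nonnegative coordinates. As $x$ goes from $0$ to $\beta$, it moves continuously from one axis to the other. Both coordinates of $-\mu$ are positive, so there are $\alpha\in(0,\beta)$ and $k>0$ with
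$$
-\mu=k\sin\beta\;n(\alpha)=k\,\Sigma c(\alpha). \tag{4}
$$
Define $\theta(z)=k\big(c(\alpha)-c(z)\big)$, that is,
$$
\theta_1(z)=\frac{k}{s_1}\big(\cos(\beta-\alpha)-\cos(\beta-z)\big),\qquad
\theta_2(z)=\frac{k}{s_2}\big(\cos\alpha-\cos z\big). \tag{5}
$$
By (3), $c(z)\cdot\Sigma c(z)=\sin^2\beta$ for all $z$. So (4) gives
$$
\gamma(\theta(z))=\frac{k^2}2\big(c(z)\cdot\Sigma c(z)-c(\alpha)\cdot\Sigma c(\alpha)\big)=0 .
$$

Consider the closed strip and the two open sets
$$
S=\{z:0\le\operatorname{Re}z\le\beta\},\qquad U_j=\{z\in\mathbb C:\operatorname{Re}\theta_j(z)<0\}\quad(j=1,2).
$$
For $z=x+iy\in S\setminus\{\alpha\}$, (3) gives the key identity
$$
\boxed{\,n(x)\cdot\theta(x+iy)=k\sin\beta\,\big(\cos(x-\alpha)-\cosh y\big)<0.\,} \tag{6}
$$
Since $n(x)$ has nonnegative coordinates, one of $\theta_1(z),\theta_2(z)$ has negative real part. Therefore
$$
S\setminus\{\alpha\}\subset U_1\cup U_2 .
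$$

### Step 3. One function on the strip

Define
$$
F(z)=\frac{\varphi_1(\theta_2(z))}{\theta_2(z)}\quad\text{on }U_2,\qquad\quad
F(z)=-\frac{\varphi_2(\theta_1(z))}{\theta_1(z)}\quad\text{on }U_1 .
$$
The two definitions agree on $U_1\cap U_2$, by (2) and $\gamma(\theta(z))=0$. So $F$ is holomorphic on a neighbourhood of $S\setminus\{\alpha\}$. It has three properties.

**(a) $F$ is real on both edges of $S$.** For real $y$, (5) shows that $\theta_2(iy)$ and $\theta_1(\beta+iy)$ are negative real numbers.

**(b) $F(z)\to0$ as $z\to\infty$ in $S$.** The $\varphi_j$ are bounded, and both $|\theta_j(z)|$ tend to infinity because $|\cos(x+iy)|\ge|\sinh y|$.

**(c) $F$ has a simple pole at $\alpha$, with residue $\sqrt{\det\Sigma}$.** We have $\theta(\alpha)=0$. As $z\to\alpha$ within $U_2$, respectively within $U_1$, the product $(z-\alpha)F(z)$ therefore tends to
$$
\frac{-\mu_1}{\theta_2'(\alpha)}=\frac{ks_1\sin\beta\sin\alpha}{(k/s_2)\sin\alpha},
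\qquad\text{respectively}\qquad
\frac{\mu_2}{\theta_1'(\alpha)}=\frac{ks_2\sin\beta\sin(\beta-\alpha)}{(k/s_1)\sin(\beta-\alpha)}.
$$
Both limits equal $s_1s_2\sin\beta=\sqrt{\det\Sigma}$. The sets $U_1$ and $U_2$ cover a punctured disc around $\alpha$, so Riemann's removable singularity theorem gives (c).

### Step 4. The maximum principle

Let
$$
G(z)=\sqrt{\det\Sigma}\;\frac{a\sin a\alpha}{\cos a\alpha-\cos az}.
$$
The denominator vanishes exactly on $\pm\alpha+2\beta\mathbb Z$, which meets $S$ only at $\alpha$. Its derivative there is $a\sin a\alpha>0$. On the edges of $S$ we have $\cos az=\pm\cosh ay$, and everywhere $|\cos az|\ge|\sinh ay|$. So $G$ also satisfies (a), (b) and (c).

Thus $H=F-G$ extends holomorphically to a neighbourhood of $S$, is real on the edges, and tends to $0$ at infinity in $S$. Apply the maximum principle to the harmonic functions $\pm\operatorname{Im}H$ on the rectangle $S\cap\{|\operatorname{Im}z|\le N\}$, and let $N\to\infty$. This gives $\operatorname{Im}H=0$ on $S$. So $H$ is constant on $S$, and the constant is $0$ by (b). Hence
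$$
F=G\quad\text{on }S\setminus\{\alpha\}. \tag{7}
$$

### Step 5. Back to the original notation

By (4),
$$
\frac{\mu_1\sigma_{12}-\mu_2\sigma_{11}}{\det\Sigma}=-(\Sigma^{-1}\mu)_2=\frac{k\cos\alpha}{s_2},
\qquad
\frac{\mu_1^2}{\det\Sigma}=\frac{k^2\sin^2\alpha}{s_2^2}.
$$
So $\theta_2^\pm=k(\cos\alpha\pm1)/s_2$, and for $z\in S$,
$$
w(\theta_2(z))=T_a(\cos z)=\cos az .
$$
Evaluating and differentiating at $\alpha$ gives $w(0)=\cos a\alpha$ and $w'(0)\,\theta_2'(\alpha)=-a\sin a\alpha\ne0$. We saw in (c) that $\sqrt{\det\Sigma}=-\mu_1/\theta_2'(\alpha)$. Therefore
$$
G(z)=\frac{-\mu_1w'(0)}{w(\theta_2(z))-w(0)} .
$$
Taking $z=iy$ in (7), we obtain
$$
\big(w(p)-w(0)\big)\,\varphi_1(p)=-\mu_1w'(0)\,p
$$
for all $p=\theta_2(iy)$. These points fill a half-line of negative reals. By the identity theorem and continuity, the equality holds whenever $\operatorname{Re}p\le0$. Its right side is nonzero for $p\neq0$, so we may divide by $w(p)-w(0)$ and obtain (1).

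Finally, $w$ is holomorphic and nonconstant on $\mathbb C\setminus[\theta_2^+,\infty)$, so the right side of (1) is meromorphic there. $\qquad\blacksquare$

## 4. Remarks

**1. The endpoint of the cut.** In [1, Theorem 1] the cut is written $(\theta_2^+,\infty)$. As $p\to\theta_2^+$ we have $w(p)\to\cos a\pi$, so (1) extends continuously to the endpoint, with values in $\mathbb C\cup\{\infty\}$. If $a$ is an integer, then $w$ is a polynomial and $\varphi_1$ is rational. Otherwise $\theta_2^+$ is a branch point, so meromorphy refers to the open set $\mathbb C\setminus[\theta_2^+,\infty)$, as in [1, §4.2].

**2. Why a Chebyshev function appears.** On the left edge of the strip, (7) reads
$$
\frac{\varphi_1(\theta_2(iy))}{|\theta_2(iy)|}
=2\pi\sqrt{\det\Sigma}\;\cdot\;\frac1{2\beta}\,\frac{\sin(\pi\alpha/\beta)}{\cosh(\pi y/\beta)-\cos(\pi\alpha/\beta)} .
$$
The expression after the dot is the Poisson kernel of $S$ seen from $\alpha$. Formula (1) is this classical kernel written in the variable $\theta_2(iy)$, which is an affine function of $\cosh y$.
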